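\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\spn[1]{\langle #1\rangle}
\newcommand\rbrit{\operatorname{rbrit}}

\begin{document}
\title{Graphs of bounded depth-$d$ rank-brittleness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d$, we determine the vertex-minor obstructions to bounded depth-$d$ rank-brittleness, or equivalently to shrub-depth at most $d$. Kwon and Oum did this for $d\le2$. For every $d\ge2$ there are exactly $2^{d-2}+1$ minimal obstructions: the paths, and $2^{d-2}$ families obtained by blowing up a path on $d+1$ vertices along a tree. We also prove that a graph with neither $P_t$ nor the $n$-th member of any of the latter families as a vertex-minor has depth-$d$ rank-brittleness $O_t(n^2)$. The exponent $2$ is best possible for every $d\ge2$.
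\end{abstract}

\section{Introduction}

\emph{Shrub-depth}~\cite{GHNOO} and \emph{rank-depth}~\cite{DKO} are analogues of tree-depth for dense graphs. Rank-depth asks for a tree-like decomposition in which both the radius and the width are small. Kwon and Oum~\cite{KO} separated these two requirements. Their \emph{depth-$d$ rank-brittleness} $\rbrit_d(G)$ is the least width that can be achieved with radius at most $d$. Definitions are given in Section~\ref{sec:prelim}.

A \emph{vertex-minor ideal} is a class of graphs closed under isomorphism and vertex-minors. Let $P_n$ be the $n$-vertex path, let $T_{2,n}$ be the star $K_{1,n}$ with each edge subdivided once, and let $nH$ consist of $n$ disjoint copies of $H$. The graphs $nK_2$ form the only obstruction for $d=1$, and there are two obstructions for $d=2$.

\begin{theorem}[Kwon and Oum~\cite{KO}]\label{thm:KO}
A vertex-minor ideal has bounded depth-$2$ rank-brittleness if and only if it omits some path and some graph $nT_{2,n}$.
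\end{theorem}

This was a step towards the conjecture of Hlin\v{e}n\'y, Kwon, Obdr\v{z}\'alek, and Ordyniak~\cite{HKOO} that excluding a path as a vertex-minor bounds the rank-depth. Kwon, McCarty, Oum, and Wollan~\cite{KMOW} later proved that conjecture. The obstructions to bounded rank-depth are now also known for induced subgraphs, by M\"ahlmann~\cite{M}, and for pivot-minors, by Ahn, Hendrey, Kwon, and Oum~\cite{AHKO}. Recently Choi and Oum~\cite{CO} proved that excluding a tree as a vertex-minor bounds the linear rank-width.

The theorems on rank-depth decide whether $\rbrit_d$ is bounded for \emph{some} $d$. We decide it for \emph{each} $d$. For a word $w$ over $\{0,1\}$ and a positive integer $n$, define a graph $Q_{w,n}$, with certain vertices called \emph{$0$-ends} and \emph{$1$-ends}, as follows.
\begin{itemize}
\item If $w$ is empty, then $Q_{w,n}$ is an edge joining a $0$-end to a $1$-end.
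\item If $w=aw'$ with $a\in\{0,1\}$, then $Q_{w,n}$ is obtained from $nQ_{w',n}$ by adding a vertex adjacent to all $a$-ends. The new vertex becomes the only $a$-end, and all $(1-a)$-ends remain $(1-a)$-ends.
\end{itemize}
Thus $Q_{0,n}\cong Q_{1,n}\cong T_{2,n}$. Figure~\ref{fig:Q} shows the next two cases. Our main theorem is the following.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7,v/.style={circle,fill,inner sep=1.3pt}]
\node[v] (z) at (2.5,3) {};
\foreach \i in {0,1,2}{
 \node[v] (c\i) at (2*\i+.5,2) {}; \draw (z)--(c\i);
 \foreach \j in {0,1,2}{
  \draw (c\i)--(2*\i+.5*\j,1) node[v]{}--(2*\i+.5*\j,0) node[v]{};}}
\begin{scope}[xshift=8cm]
\node[v] (y) at (2.5,3) {};
\foreach \i in {0,1,2}{
 \node[v] (d\i) at (2*\i+.5,0) {};
 \foreach \j in {0,1,2}{
  \draw (d\i)--(2*\i+.5*\j,1) node[v]{}--(2*\i+.5*\j,2) node[v]{}--(y);}}
\end{scope}
\end{tikzpicture}
\caption{The graphs $Q_{00,3}$ and $Q_{10,3}$.}\label{fig:Q}
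\end{figure}

\begin{theorem}\label{thm:main}
Let $d\ge1$. A vertex-minor ideal $\mathcal C$ has bounded depth-$d$ rank-brittleness if and only if
\[
\{P_n:n\ge1\}\nsubseteq\mathcal C
\quad\text{and}\quad
\{nQ_{w,n}:n\ge1\}\nsubseteq\mathcal C\ \text{ for every }w\in\{0,1\}^{d-1}.
\]
The same condition characterizes the vertex-minor ideals of shrub-depth at most $d$.
\end{theorem}

Let $\bar w$ be the word obtained from $w$ by exchanging $0$ and $1$. Clearly $Q_{\bar w,n}\cong Q_{w,n}$. For $d\ge2$, this is the only redundancy in the list.

\begin{theorem}\label{thm:minimal}
For $d\ge2$, there are exactly $2^{d-2}+1$ inclusion-minimal vertex-minor ideals of unbounded depth-$d$ rank-brittleness. One is generated by the paths, and the others are generated by the families $\{nQ_{w,n}:n\ge1\}$, one for each pair $\{w,\bar w\}\subseteq\{0,1\}^{d-1}$.
\end{theorem}

In particular, the natural guess that paths and the forests $nQ_{0\cdots0,n}$ suffice is false for every $d\ge3$.

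The proof of Theorem~\ref{thm:KO} in~\cite{KO} applies Ramsey-type theorems repeatedly. Once the excluded path is fixed, we obtain the optimal order of growth in $n$, which also strengthens the case $d=2$.

\begin{theorem}\label{thm:quadratic}
\leavevmode
\begin{enumerate}[(1)]
\item For every $t$ there is $c(t)$ such that, for all $d,n\ge1$, every graph $G$ with $\rbrit_d(G)>c(t)\,n^2$ has a vertex-minor isomorphic to $P_t$ or to $nQ_{w,n}$ for some $w\in\{0,1\}^{d-1}$.
\item For every $d\ge2$ there is $t$ such that, for all $n\ge12$, some forest $G$ with $\rbrit_d(G)\ge\frac12\lfloor n/6\rfloor^2$ has none of these vertex-minors.
\end{enumerate}
\end{theorem}

The constant $c(t)$ depends on the bound in~\cite{KMOW}, and we make no claim about its growth.

Here is an outline of the proof. By~\cite{KMOW}, we may work in a class of bounded shrub-depth. In Section~\ref{sec:tower} we show that large depth-$d$ rank-brittleness then forces an induced subgraph obtained by blowing up a bounded object, called a tower, along a wide tree. In Section~\ref{sec:reduce} we use local complementations to turn every tower into a path, and then merge its levels until only $d$ remain. The merging costs a square root. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:quadratic}(1). Section~\ref{sec:sharp} proves Theorems~\ref{thm:minimal} and~\ref{thm:quadratic}(2), using an identity that relates the edge cuts of a graph to those of its vertex-minors.

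\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and all linear algebra is over $\mathbb F_2$. We write $N_G(v)$ for the set of neighbors of $v$. In a rooted tree, the root has depth $0$, and every node is an ancestor and a descendant of itself. Two nodes are \emph{comparable} if one is an ancestor of the other. They \emph{meet at depth $i$} if their deepest common ancestor has depth $i$.

A \emph{$D$-tree} is a rooted tree all of whose leaves have depth $D$. For $D$-trees, $T'\subseteq T$ means that $T'$ is isomorphic to a subtree of $T$ with the same root. Let $B_{D,n}$ be the $D$-tree in which every non-leaf node has $n$ children. A $D$-tree is \emph{$(d,N)$-wide} if there are integers $0=\ell_0<\ell_1<\dots<\ell_d=D$, called \emph{marks}, such that for each $j<d$, every node of depth $\ell_j$ has at least $N$ descendants of depth $\ell_{j+1}$.

For $k\ge1$, let $T^{+k}$ be the $D$-tree obtained from a $D$-tree $T$ by giving each node of depth $i<D$ another $k$ children, each the root of a copy of $B_{D-i-1,k}$. Note that
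\[
B_{D,k}\subseteq T^{+k},\qquad (T^{+k})^{+l}\subseteq T^{+(k+l)},\qquad B_{D,n}^{+k}\subseteq B_{D,n+k}.
\]

\subsection{Vertex-minors}

The graph $G*v$ arises from $G$ by \emph{local complementation} at $v$, which toggles the adjacency of every two neighbors of $v$. A \emph{vertex-minor} of $G$ is an induced subgraph of a graph obtained from $G$ by local complementations. If $v$ has exactly two neighbors $a,b$, and these are non-adjacent and have no other common neighbor, then $(G*v*a*v)-\{v,a\}$ is the graph obtained by contracting the path $avb$ to one vertex.

The \emph{cut-rank} $\rho_G(X)$ is the rank of the $X\times(V(G)\setminus X)$ submatrix of the adjacency matrix. If $H$ is a vertex-minor of $G$, then $\rho_H(X\cap V(H))\le\rho_G(X)$; see~\cite{O}. The \emph{width} of a partition of $V(G)$ is the largest cut-rank of a union of its parts. The following averaging argument is taken from~\cite{DKO,KO}.

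\begin{lemma}\label{lem:split}
Let $H$ be a vertex-minor of $G$, and let $\mathcal P$ be a partition of $V(G)$ of width at most $k$. Let $Y_1,\dots,Y_n$ be disjoint sets inducing connected subgraphs of $H$, with no edges of $H$ between them. Then at most $2k$ of these sets meet more than one part of $\mathcal P$.
\end{lemma}
\begin{proof}
In each such set, choose an edge of $H$ with ends in different parts. These edges form an induced matching. A uniformly random union of parts separates each of them with probability $1/2$, so some union $X$ separates at least half of them. The number separated is at most $\rho_H(X\cap V(H))\le k$.
\end{proof}

\subsection{Rank-brittleness and shrub-depth}

A \emph{decomposition} of $G$ is a tree with at least one internal node and with leaf set $V(G)$. Deleting an internal node partitions $V(G)$, and the \emph{width} of the decomposition is the largest width of these partitions. We let $\rbrit_d(G)$ be the least width of a decomposition of radius at most $d$. The \emph{rank-depth} of $G$ is the least $k$ for which there is a decomposition of radius and width at most $k$. Both parameters are $0$ if $\abs{V(G)}<2$, and neither increases under taking vertex-minors.

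An \emph{$(m,h)$-tree-model} of $G$ consists of an $h$-tree with leaf set $V(G)$, a coloring $\gamma\colon V(G)\to\{1,\dots,m\}$, and symmetric $m\times m$ matrices $M_0,\dots,M_{h-1}$, such that distinct vertices $u,v$ meeting at depth $i$ are adjacent if and only if $M_i(\gamma(u),\gamma(v))=1$. A class has \emph{shrub-depth at most $h$} if, for some $m$, all its graphs have $(m,h)$-tree-models.

\begin{theorem}[DeVos, Kwon, and Oum~\cite{DKO}]\label{thm:DKO}
A class has bounded rank-depth if and only if it has bounded shrub-depth. A graph $G$ with an $(m,h)$-tree-model satisfies $\rbrit_h(G)\le m$. Paths have unbounded rank-depth.
\end{theorem}

\begin{theorem}[Kwon, McCarty, Oum, and Wollan~\cite{KMOW}]\label{thm:KMOW}
For every $t$, the graphs with no vertex-minor isomorphic to $P_t$ have bounded rank-depth.
\end{theorem}

\subsection{Patterns and towers}

A \emph{pattern} $\Pi$ of \emph{height} $D$ consists of
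\begin{itemize}
\item a graph $\Gamma$ whose vertex set is partitioned into possibly empty \emph{levels} $L_0,\dots,L_D$, and
\item symmetric $V(\Gamma)\times V(\Gamma)$ matrices $F_0,\dots,F_D$, where $F_i$ vanishes outside $L_{>i}\times L_{>i}$.
\end{itemize}
Here $L_{>i}=\bigcup_{j>i}L_j$, and similarly for other inequalities. Diagonal entries of $F_i$ may be non-zero. The pattern is \emph{flat} if every $F_i$ is zero.

For a $D$-tree $T$, the \emph{blow-up} $\Pi[T]$ has a vertex $(a,s)$ for each $i$, each $a\in L_i$, and each node $s$ of depth $i$. If $s$ and $s'$ meet at depth $j$, then distinct vertices $(a,s)$ and $(b,s')$ are adjacent if and only if
\[
[\,ab\in E(\Gamma)\text{ and }s,s'\text{ are comparable}\,]+\sum_{i\le j}F_i(a,b)=1,
\]
where the bracket is $1$ if its condition holds and $0$ otherwise. If $T'\subseteq T$, then $\Pi[T']$ is isomorphic to an induced subgraph of $\Pi[T]$. Blow-ups are finite relatives of the infinite graphs used by Bodor, Braunfeld, and Hanson~\cite{BBH} to describe hereditary classes of bounded shrub-depth.

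A level $i<D$ is \emph{linked} if every component of $\Gamma[L_{\ge i}]$ meets $L_{>i}$, and in addition $L_i\ne\emptyset$ or $F_i\ne0$. Level $D$ is \emph{linked} if $\Gamma[L_D]$ is connected and has at least two vertices. A \emph{tower} is a pattern of height $D\ge1$ in which $L_0=\emptyset$ and levels $1,\dots,D$ are linked. For a flat pattern, levels $1,\dots,D$ are linked precisely when $\abs{L_D}\ge2$ and, for $1\le i\le D$, the set $L_i$ is non-empty and $\Gamma[L_{\ge i}]$ is connected.

For $w=w_1\cdots w_{D-1}\in\{0,1\}^{D-1}$, we define a flat tower $\Pi_w$ whose graph is a path. Start with an edge on $L_D$ joining a $0$-end to a $1$-end. For $i=D-1,\dots,1$, extend the path at its $w_i$-end by a vertex $x_i$, which becomes the new $w_i$-end, and put $L_i=\{x_i\}$. Then
\[
\Pi_w[B_{D,n}]\cong nQ_{w,n}.
\]

\section{Finding a tower}\label{sec:tower}

Throughout this section, $G$ is a non-empty graph with an $(m,h)$-tree-model, and $N\ge2$ is an integer. Put $M_{-1}=0$. For $-1\le i<h$, let $G_i$ be obtained from $G$ by toggling all pairs $uv$ with $M_i(\gamma(u),\gamma(v))=1$. Each $G_i$ has an $(m,h)$-tree-model. So by Theorem~\ref{thm:DKO}, its induced paths have at most $p$ vertices, for some $p=p(m,h)$.

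We define a rooted tree of \emph{cells}. The root is $V(G)$, and the children of a cell $X$ of depth $i<h$ are the vertex sets of the components of $G_i[X]$. Cells of different depths are regarded as different nodes. By induction, each cell of depth $i$ lies below one node of depth $i$ of the tree-model, so the cells of depth $h$ are singletons. Distinct vertices whose deepest common cell has depth $i$ are non-adjacent in $G_i$. Hence the cells form a tree-model of $G$ with the same colors and matrices, and the following hold.
\begin{enumerate}[(i)]
\item If $X$ is a cell of depth $i\ge1$, then $G_{i-1}[X]$ is connected.
\item If $W$ is a union of sibling cells, then vertices of $W$ of the same color have the same neighbors outside $W$, in every $G_i$.
\end{enumerate}

A cell is \emph{$0$-big} if it has at least two vertices, and \emph{$(j+1)$-big} if it has $N$ pairwise disjoint $j$-big descendants. Every $j$-big cell has depth less than $h$, and all its ancestors are $j$-big.

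\begin{lemma}\label{lem:notbig}
Let $d\ge1$. If the root is not $d$-big, then $\rbrit_d(G)\le mhN$, and $G$ has an $(m',d)$-tree-model for some $m'=m'(m,h,N,d)$.
\end{lemma}
\begin{proof}
Let $X$ be a cell that is not $(j+1)$-big. We partition it into cells that are not $j$-big. If $X$ is not $j$-big, use the single part $X$, which has cut-rank at most $m$. Otherwise its $j$-big descendants form a tree $S$ with fewer than $N$ leaves, and hence with at most $hN$ nodes. Use as parts the cells outside $S$ whose parents are in $S$. By (ii), every union of these parts has cut-rank at most $m\abs{V(S)}\le mhN$ in $G$.

Starting at the root and doing this for $j=d-1,\dots,0$ gives a $d$-tree $T$ whose leaves are the vertices of $G$. If $\abs{V(G)}\ge2$, then repeatedly deleting a root with only one child turns $T$ into a decomposition of radius at most $d$ and width at most $mhN$.

For the second claim, extend the color of each vertex $v$ as follows. For each of the $d$ steps in which a tree $S$ is used for the cell $X$ containing $v$, record the depth of $X$, a copy of $S$ on an initial segment of the positive integers, and the node of $S$ that is the parent of the part containing $v$. If $u$ and $v$ are separated at a given step, then their records for that step determine the depth of their deepest common cell. So $T$ is a tree-model with the extended colors.
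\end{proof}

\begin{proposition}\label{prop:extract}
For all $m,h,d,k\ge1$ there is $\varepsilon>0$ such that the following holds. If $\varepsilon N>1$ and the root is $d$-big, then $G$ has an induced subgraph isomorphic to $\Pi[T^{+k}]$, where $T$ is $(d,\varepsilon N)$-wide and $\Pi$ is a tower of height less than $h$ with at most $mp+2$ vertices on each level.
\end{proposition}

It will be important that the bounds on $\Pi$ do not depend on $k$.

\begin{proof}
A \emph{sample} of a cell $X$ of depth $i$ is a pair $(\Pi,T)$, where $\Pi$ is a pattern of height $D\le h-1-i$ with vertices colored from $\{1,\dots,m\}$ and $T$ is a $D$-tree, such that
\begin{itemize}
\item each level has at most $mp+2$ vertices, and levels $1,\dots,D$ are linked;
\item there is a color-preserving isomorphism from $\Pi[T^{+k}]$ to an induced subgraph of $G_{i-1}[X]$, where $(a,s)$ has the color of $a$;
\item if $i\ge1$, then level $0$ is linked and $\Pi$ uses every color occurring in $X$, while if $i=0$, then $L_0=\emptyset$.
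\end{itemize}

\smallskip\noindent\textbf{Claim.}
\emph{Let $\mathcal Y$ be a set of more than $k$ sibling cells that are proper descendants of $X$. Suppose that they have samples $(\Pi,T_Y)$, $Y\in\mathcal Y$, with the same colored pattern. Omit any $k$ of the trees $T_Y$, and let $T$ be obtained by making the roots of the others the children of a new root. Then $X$ has a sample with tree $T$.}

\smallskip
Let $i$ be the depth of $X$, let $i'$ be the depth of the common parent of the cells in $\mathcal Y$, and let $W=\bigcup\mathcal Y$. Increase the indices of all levels and matrices of $\Pi$ by one, and for vertices $a,b$ of $\Pi$ put
\[
F_0(a,b)=(M_{i'}+M_{i-1})(\gamma(a),\gamma(b)).
\]
The graph $G_{i'}$ has no edges between different members of $\mathcal Y$. So the blow-up of the new pattern along $T^{+k}$ occurs as an induced subgraph of $G_{i-1}[W]$. Here the $k$ omitted cells supply the additional children of the root, because $B_{D,k}\subseteq T_Y^{+k}$. If $i=0$, then we are done.

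Suppose $i\ge1$. For each color that occurs in $X$ but not in $W$, take a shortest path in $G_{i-1}[X]$ from $W$ to a vertex of that color. Let $Z$ consist of the vertices of these paths outside $W$. If $F_0=0$, then $G_{i-1}[W]$ is disconnected, since $\Pi$ uses all colors of $W$. In that case (i) gives a vertex of $X\setminus W$ with a neighbor in $W$ in $G_{i-1}$, and we add it to $Z$. Now $\abs Z\le mp+1$. Put $G_{i-1}[Z]$ on level $0$, and join $z\in Z$ to a vertex $a$ of $\Pi$ if $z$ is adjacent in $G_{i-1}$ to the vertices of $W$ of color $\gamma(a)$. This is well defined by (ii). Level $0$ is linked and all colors of $X$ are used, which proves the claim.

\smallskip
We now find $\varepsilon_j>0$, independent of $G$ and $N$, such that if $\varepsilon_jN>1$, then every $j$-big cell has a sample whose tree is $(j,\varepsilon_jN)$-wide. The case $j=d$, applied to the root, is the proposition.

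For $j=0$, take $\varepsilon_0=1$ and patterns of height $0$. For the root, use the empty pattern. For a $0$-big cell $X$ of depth $i\ge1$, use the subgraph of $G_{i-1}[X]$ induced by an edge together with a shortest path from that edge to each color of $X$.

Suppose that $\varepsilon_j$ has been found and $\varepsilon_jN>1$. Say that a sample $(\Pi,T)$ with a specified depth $\ell$ has \emph{weight} $q$ if $T$ has exactly $q$ nodes of depth $\ell$, and the subtrees rooted at these nodes are $(j,\varepsilon_jN)$-wide with a common sequence of marks. Its \emph{type} consists of the colored pattern, the depth $\ell$, and these marks. There are at most $C=C(m,h)$ types up to isomorphism. Put
\[
\delta=\frac1{2kC},\qquad \eta_i=\Bigl(\frac{\delta^h}{2C}\Bigr)^{h-i}.
\]
Fix any family of pairwise disjoint $j$-big cells, and let $\mu(X)$ be the number of its members that are descendants of $X$. We show by downward induction on $i$ that each cell $X$ of depth $i$ with $\mu(X)\ge1$ has a sample of weight at least $\eta_i\mu(X)$.

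Such a cell is $j$-big, so $i<h$ and $X$ has a sample of weight $1$ with $\ell=0$. This suffices if $\mu(X)\le\delta^{-h}$. Otherwise, start at $X$ and move to a child as long as some child retains at least a $\delta$-fraction of the current value of $\mu$. We stop at a cell $X'$ with $\mu(X')\ge\delta^h\mu(X)>1$. The values of $\mu$ on its children sum to $\mu(X')$, and each is less than $\delta\mu(X')$.

Each child $Y$ with $\mu(Y)\ge1$ has a sample of weight at least $\eta_{i+1}\mu(Y)$. For some type, the children whose chosen samples have that type have total $\mu$-value at least $\mu(X')/C$, and so there are more than $2k$ of them. Apply the claim to these children, omitting $k$ samples of least weight. This gives a sample of $X$ of weight at least $\eta_{i+1}\mu(X')/(2C)\ge\eta_i\mu(X)$, as required.

Consequently every $(j+1)$-big cell has a sample of weight at least $\eta_0N$. Weight greater than $1$ forces $\ell>0$, so we may take $\varepsilon_{j+1}=\min(\varepsilon_j,\eta_0)$.
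\end{proof}

\section{Reducing a tower to a path}\label{sec:reduce}

For patterns of the same height $D$, write $\Pi'\preceq\Pi$ if there is $k\ge1$ such that, for every $D$-tree $T$, the graph $\Pi'[T]$ is isomorphic to a vertex-minor of $\Pi[T^{+k}]$. This relation is transitive. Besides deleting a vertex of $\Gamma$, we use two operations. Both require that $F_j=0$ for all $j<i$.

\begin{description}
\item[Copying $S\subseteq L_{>i}$ to level $i$.] Here we also require that $\abs S=1$ or that $\Pi$ is flat. Add a copy of $\Gamma[S]$ to level $i$. Join the copy $a'$ of $a\in S$ to an old vertex $b\in L_{\le i}$ if $ab\in E(\Gamma)$, and to $b\in L_{>i}$ if $F_i(a,b)=1$. All new matrix entries are zero.
\item[Complementing at $v\in L_i$.] Replace $\Gamma$ by $\Gamma*v$, except that pairs inside $L_{<i}$ and pairs inside $L_{>i}$ are left unchanged. Add $xx^{\mathsf T}$ to $F_i$, where $x$ is the characteristic vector of $N_\Gamma(v)\cap L_{>i}$.
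\end{description}

\begin{lemma}\label{lem:operations}
If $\Pi'$ is obtained from $\Pi$ by deleting, copying, or complementing, then $\Pi'\preceq\Pi$. Complementing keeps every linked level linked.
\end{lemma}
\begin{proof}
Deleting is clear. For copying, note that in $T^{+1}$ each node $s$ of $T$ of depth $i$ has a new branch leading to depth $D$. The vertex with first coordinate $a$ on this branch has exactly the adjacencies required of $(a',s)$.

For complementing, choose $T'$ with $T\subseteq T'\subseteq T^{+1}$ in which every node of depth $i-1$ has an even number of children; if $i=0$, take $T'=T$. Row $v$ of every $F_j$ is zero. So in $\Pi[T']$, the neighbors of $(v,s)$ are the vertices $(a,s')$ with $a\in N_\Gamma(v)$ and $s'$ comparable with $s$. In particular, the vertices $(v,s)$ are pairwise non-adjacent. Locally complement at all of them. Two distinct vertices $(a,s')$ and $(b,s'')$ are toggled exactly when $a,b\in N_\Gamma(v)$ and the number of nodes of depth $i$ comparable with both $s'$ and $s''$ is odd.
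\begin{itemize}
\item If $a,b\in L_{<i}$, this number is even.
\item If $a,b\in L_{>i}$, it is $1$ if $s',s''$ meet at depth at least $i$, and $0$ otherwise.
\item In all other cases, it is $1$ if $s',s''$ are comparable, and $0$ otherwise.
\end{itemize}
So the result is $\Pi'[T']$, which contains $\Pi'[T]$.

For $j>i$, neither $\Gamma[L_{\ge j}]$ nor $F_j$ changes. For $j\le i$, the ends of an edge removed from $\Gamma[L_{\ge j}]$ remain joined through $v$. Finally, only $F_i$ can change, and $L_i\neq\emptyset$. Thus linked levels stay linked.
\end{proof}

\subsection{Making a tower flat}

The idea of undoing flips at the expense of spare copies of a graph also appears in~\cite{AHKO,CGHKMOW,CO}. We keep the spare vertices, because they keep the levels linked.

\begin{lemma}\label{lem:flat}
For every tower $\Pi$ there is a flat tower $\Pi'\preceq\Pi$.
\end{lemma}
\begin{proof}
We eliminate $F_0,F_1,\dots$ in this order, temporarily allowing vertices on level $0$. Let $i$ be least with $F_i\ne0$, and let $x\neq0$ be the column of $F_i$ indexed by some vertex $a$. Copy $a$ to a vertex $a'$ on level $i$.

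If $F_i(a,a)=1$, complement at $a'$. This adds $xx^{\mathsf T}$ to $F_i$. Otherwise, choose $b$ with $F_i(a,b)=1$, let $y$ be its column, and copy $b$ to a vertex $b'$ on level $i$. As $b$ is adjacent to $a'$, so is $b'$. Complementing at $a',b',a'$ in turn adds to $F_i$ the matrix
\[
xx^{\mathsf T}+(x+y)(x+y)^{\mathsf T}+yy^{\mathsf T}=xy^{\mathsf T}+yx^{\mathsf T}.
\]
In both cases column $a$ becomes zero and zero columns stay zero, so the process terminates. Each new vertex has a neighbor in $L_{>i}$ when it is created, so levels $1,\dots,D$ stay linked throughout. At the end, delete $L_0$.
\end{proof}

\subsection{Making a flat tower a path}

\begin{proposition}\label{prop:path}
For every tower $\Pi$ of height $D$ there is $w\in\{0,1\}^{D-1}$ with $\Pi_w\preceq\Pi$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:flat}, we may assume that $\Pi$ is flat. We use two derived operations.

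\emph{Pushing.} Suppose that $v\in L_j$ has no neighbor in $L_{>j}$ and exactly one neighbor $u$ in $L_j$. Then complementing at $v$ only toggles the pairs between $u$ and $N_\Gamma(v)\cap L_{<j}$. We call this pushing $v$.

\emph{Trimming.} Let $S\subseteq L_i$ be non-empty, with $\abs S\ge2$ if $i=D$. Suppose that $\Gamma[S\cup L_{>i}]$ is connected and, if $i\ge2$, that $S$ has a neighbor in $L_{i-1}$. To trim level $i$ to $S$, first copy $L_{\ge i}$ to level $i-1$ if $i\ge2$, and then delete $L_i\setminus S$. The new vertices have no neighbors in $L_{\ge i}$. Afterwards
\begin{equation}\label{eq:upper}
\Gamma[L_j\cup\dots\cup L_{i-1}]\text{ is connected for all }1\le j<i,
\end{equation}
because this graph is isomorphic to the former $\Gamma[L_{\ge j}]$. So the result is a flat tower.

Call a flat tower \emph{$i$-clean} if $\abs{L_D}=2$, $\abs{L_j}=1$ for $i\le j<D$, and $\Gamma[L_{\ge i}]$ is a path whose internal vertices have no neighbors in $L_{<i}$. The $1$-clean towers are exactly the towers $\Pi_w$. We obtain a $D$-clean tower by trimming level $D$ to an edge, chosen to have a neighbor in $L_{D-1}$ if $D\ge2$.

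It remains to make an $(i+1)$-clean tower $i$-clean, for $1\le i<D$. Let $a,b$ be the ends of the path $R=\Gamma[L_{>i}]$, where $b\in L_{i+1}$. Write $U(v)=N_\Gamma(v)\cap L_{\le i}$, always referring to the current graph.

\smallskip
(A) \emph{We can replace $U(b)$ by the symmetric difference $U(a)\mathbin\triangle U(b)$ and change nothing else.}

If $i+1=D$, push $a$. Otherwise copy $V(R)\setminus\{b\}$ to level $i+1$. The new vertices form with $b$ a path ending at the copy $a'$ of $a$. We have $U(a')=U(a)$, and the other new vertices have no neighbors in $L_{\le i}$. Push and delete the new vertices one at a time, starting with $a'$. The result is a flat tower, because $U(a)\cup U(b)$ is unchanged.

\smallskip
(B) \emph{If an end $e$ of $R$ is the only neighbor in $R$ of some $x\in L_i$, then we can arrange that $U(e)=\{e'\}$ for a new vertex $e'\in L_i$, without changing $R$ or the neighbors of any other vertex of $R$.}

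Copy $e$ to a vertex $e'$ on level $i$. As $e'$ is adjacent to $x$, we still have a tower. After complementing at $x$, the vertices $e$ and $e'$ are adjacent and have the same neighbors in $L_{\le i}\setminus\{e'\}$. Complementing at $e'$ then gives $U(e)=\{e'\}$. In both complementations, $e$ is the only vertex of $L_{>i}$ involved. So the two changes to $F_i$ cancel, and the result is a flat tower.

\smallskip
If $a$ has a neighbor $x\in L_i$, use (A) if necessary to make $b$ non-adjacent to $x$, and apply (B) to $a$. Now $a$ and $b$ have no common neighbor in $L_i$. If $b$ has a neighbor in $L_i$, apply (B) to $b$. Let $S_0$ be the set of vertices of $L_i$ with a neighbor in $R$. It is non-empty, since $\Gamma[L_{\ge i}]$ is connected. Each $y\in S_0$ has exactly one neighbor $e$ in $R$, which is an end of $R$ with $U(e)=\{y\}$. It therefore suffices to reduce $L_i$ to one vertex of $S_0$.

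If $i=1$, we do this by trimming. If $i\ge2$, first copy $V(R)$ to level $i$. Then $\Gamma[L_i]$ is connected and has a neighbor in $L_{i-1}$. Let $y_0y_1\cdots y_r$ be a shortest path in $\Gamma[L_i]$ from $S_0$ to a vertex with a neighbor in $L_{i-1}$. Trim level $i$ to this path, and then push and delete $y_r,\dots,y_1$ in turn. At the end $y_0$ has a neighbor in $L_{i-1}$, and \eqref{eq:upper} still holds. So we have an $i$-clean tower.
\end{proof}

\subsection{Merging levels}

The square root comes from the following simple fact.

\begin{lemma}\label{lem:parity}
Every $D$-tree $T$ with $N$ leaves contains a $D$-tree with at least $\sqrt N$ leaves in which all nodes with more than one child have depths of the same parity.
\end{lemma}
\begin{proof}
Let $a(T)$ and $b(T)$ be the largest numbers of leaves when branching is allowed only at even depths and only at odd depths, respectively. If $T_1,\dots,T_r$ are the subtrees at the children of the root, then $a(T)=\sum_ib(T_i)$ and $b(T)=\max_ia(T_i)$. By induction, $a(T)b(T)\ge\sum_ia(T_i)b(T_i)\ge N$.
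\end{proof}

\begin{proposition}\label{prop:merge}
For every tower $\Pi$ of height $D$ and every $d\ge1$, there are positive integers $k,c$ such that, for all $n\ge1$ and every $(d,cn^2)$-wide $D$-tree $T$, the graph $\Pi[T^{+k}]$ has a vertex-minor isomorphic to $nQ_{w,n}$ for some $w\in\{0,1\}^{d-1}$.
\end{proposition}
\begin{proof}
We use induction on $D$. There are finitely many sequences of marks, so we may fix one, say $\ell_0,\dots,\ell_d$. By Proposition~\ref{prop:path}, we may assume that $\Pi=\Pi_u$ for some word $u$.

\smallskip\noindent
\emph{Case 1: some $i\in\{1,\dots,D-1\}$ is not a mark, and $i=1$ or $u_{i-1}\ne u_i$.}

If $i\ge2$, copy $L_{\ge i}$ to level $i-1$. Then delete $x_i$, and remove the empty level $i$ by renumbering. The result $\Pi'$ is a flat tower of height $D-1$. Indeed, for $i\ge2$, property \eqref{eq:upper} holds and $x_{i-1}$ has a neighbor in the former $L_{>i}$.

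Let $T/i$ be obtained from $T$ by contracting each node of depth $i$ into its parent. This tree is still $(d,cn^2)$-wide. For every $k'\geq1$ we have $(T/i)^{+k'}\subseteq T^{+k'}/i$, and $\Pi'[T^{+k'}/i]$ is isomorphic to an induced subgraph of $\Pi[T^{+(k'+1)}]$. So the induction hypothesis for $\Pi'$ gives the result.

\smallskip\noindent
\emph{Case 2: there is no such $i$.}

Then $\ell_1=1$, and for each $1\le j<d$ the vertices $x_i$ with $\ell_j\le i<\ell_{j+1}$ are consecutive on the path $\Gamma$. Let $c=2^dK^2$, where the integer $K\ge2$ is chosen below.

We first prune $T$, treating $j=d-1,\dots,1$ in turn. Each node of depth $\ell_j$ will receive a sequence of $d-j$ parities, and leaves have the empty sequence. Given a node of depth $\ell_j$, keep at least $K^2n^2$ of its descendants of depth $\ell_{j+1}$ that have the same sequence. Apply Lemma~\ref{lem:parity} to the tree joining the node to these descendants, and prepend the resulting parity to their sequence. Finally, keep at least $K^2n^2$ children of the root with the same sequence.

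We obtain a $(d,Kn)$-wide tree $T'\subseteq T$ with the same marks. For each $1\le j<d$ there is a set $I_j$, consisting of all integers of one parity in $[\ell_j,\ell_{j+1})$, such that nodes of $T'$ at the other depths in this interval have exactly one child. As $Kn\ge2$, the set $I_j$ is non-empty.

In $\Pi[T']$, the vertices $(x_i,s)$ with $\min I_j\le i\le\max I_j$ induce a forest with one component for each node of depth $\ell_j$. No vertex outside a component has two neighbors in it, and the vertices of this forest with $i\notin I_j$ have degree $2$ in $\Pi[T']$. Contracting the two-edge paths centered at these vertices, we shrink every component to a single vertex by vertex-minor operations. Do this for all $j$.

The resulting graph is $\Pi'[T'']$, where $T''$ is the $d$-tree formed by the nodes of $T'$ at marked depths, and $\Pi'$ is the following flat pattern. In $\Gamma$, contract the subpath from $x_{\min I_j}$ to $x_{\max I_j}$ to one vertex and put it on level $j$. Put $x_{\ell_j}$ on level $j$ if $\ell_j\notin I_j$, put $x_{\ell_{j+1}-1}$ on level $j+1$ if $\ell_{j+1}-1\notin I_j$, and put $L_D$ on level $d$. The vertices on levels at least $j$ come from $L_{\ge\ell_j}$ or $L_{\ge\ell_j-1}$ and induce a subpath. So $\Pi'$ is a tower of height $d$. Moreover $B_{d,Kn}\subseteq T''$.

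There are finitely many possibilities for $\Pi'$, independently of $K$. By Proposition~\ref{prop:path}, there is $k'\ge1$ such that, for each of them, $\Pi'[B_{d,n+k'}]$ has a vertex-minor isomorphic to some $\Pi_w[B_{d,n}]\cong nQ_{w,n}$. Take $K=k'+1$ and $k=1$.
\end{proof}

\section{Main proof}\label{sec:main}

We first record some properties of $G=\Pi_w[T]$, where $T$ is a $D$-tree. For a node $s$, let $X_s$ be the set of vertices $(a,s')$ with $s'$ a descendant of $s$. If $s$ is not the root, then $G[X_s]$ is connected and $\abs{X_s}\ge2$. There are no edges between $X_s$ and $X_{s'}$ for incomparable $s,s'$. The set $X_s$ has at most two neighbors outside itself, and these are the same for siblings.

Hence, for a non-leaf node $s$, the partition $\mathcal P_s$ of $V(G)$ into the sets $X_{s'}$, for children $s'$ of $s$, and the set of all remaining vertices has width at most $2$. The last part contains at most one vertex of $X_s$. Attaching each vertex $(a,s)$ to $s$ as a leaf shows that
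\begin{equation}\label{eq:shallow}
\rbrit_{D+1}(\Pi_w[T])\le3.
\end{equation}

\begin{lemma}\label{lem:lower}
If $T$ is $(d,N)$-wide, then $\rbrit_d(\Pi_w[T])\ge N/2$. In particular, $\rbrit_d(nQ_{w,n})\ge n/2$ for $w\in\{0,1\}^{d-1}$.
\end{lemma}
\begin{proof}
Suppose that there is a decomposition of radius at most $d$ and width less than $N/2$. Root it at an internal node within distance $d$ of all nodes. For $j=0,\dots,d$, we find a node $s_j$ of $T$ of depth $\ell_j$ and a node $r_j$ of the decomposition of depth $j$ such that all of $X_{s_j}$ lies below $r_j$.

Start with the two roots. Given $s_j$ and $r_j$, the node $r_j$ is internal because $\abs{X_{s_j}}\ge2$. Apply Lemma~\ref{lem:split} to the partition at $r_j$ and the sets $X_s$, where $s$ ranges over the descendants of $s_j$ of depth $\ell_{j+1}$. One of these sets lies below a single child of $r_j$, which gives $s_{j+1}$ and $r_{j+1}$. Finally $r_d$ is a leaf but $\abs{X_{s_d}}=2$, a contradiction.
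\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quadratic}(1) and~\ref{thm:main}]
By Theorems~\ref{thm:DKO} and~\ref{thm:KMOW}, there are $m,h$ depending only on $t$ such that every graph with no $P_t$ vertex-minor has an $(m,h)$-tree-model.

Fix $d$. There are finitely many towers of height less than $h$ with at most $mp+2$ vertices on each level. Choose $k$ and $c\ge2$ so that Proposition~\ref{prop:merge} holds for all of them, and then take $\varepsilon\le1$ from Proposition~\ref{prop:extract}. Put $N=\lceil cn^2/\varepsilon\rceil$.

Let $G$ have no vertex-minor isomorphic to $P_t$ or to any $nQ_{w,n}$ with $w\in\{0,1\}^{d-1}$. By the two propositions, the root cell of $G$ is not $d$-big. Lemma~\ref{lem:notbig} gives
\[
\rbrit_d(G)\le mhN\le(2mhc/\varepsilon)\,n^2.
\]
For $d\ge h$ we also have $\rbrit_d(G)\le m$, so the constant can be chosen independently of $d$. This proves Theorem~\ref{thm:quadratic}(1).

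Suppose that $\mathcal C$ satisfies the condition of Theorem~\ref{thm:main}. Each family $\{nQ_{w,n}\}$ is increasing under induced subgraphs, so there are $t,n$ such that $\mathcal C$ omits $P_t$ and all $nQ_{w,n}$ with $w\in\{0,1\}^{d-1}$. The argument above and the two conclusions of Lemma~\ref{lem:notbig} show that $\mathcal C$ has bounded depth-$d$ rank-brittleness and shrub-depth at most $d$.

Conversely, shrub-depth at most $d$ implies bounded depth-$d$ rank-brittleness by Theorem~\ref{thm:DKO}. The latter implies the condition, by Lemma~\ref{lem:lower} and the fact that paths have unbounded rank-depth.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{Lemma on edge cuts}

To rule out vertex-minors, we need more than the monotonicity of cut-rank. The next lemma expresses in exterior algebra the invariance behind Bouchet's isotropic systems~\cite{B}. Recall that $x\wedge y\ne0$ if and only if $x,y$ are linearly independent, and that in this case $x\wedge y$ determines their span $\spn{x,y}$.

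\begin{lemma}\label{lem:cut}
Let $H$ be a vertex-minor of $G$, and let $e(v)$, $v\in V(H)$, be the standard basis of $\mathbb F_2^{V(H)}$. There is a map $f\colon V(G)\to\mathbb F_2^{V(H)}$ such that for every $X\subseteq V(G)$,
\begin{equation}\label{eq:cut}
\sum_{\substack{uv\in E(G)\\u\in X,\ v\notin X}}f(u)\wedge f(v)
=\sum_{\substack{uv\in E(H)\\u\in X,\ v\notin X}}e(u)\wedge e(v).
\end{equation}
\end{lemma}
\begin{proof}
If $H$ is an induced subgraph, let $f=e$ on $V(H)$ and $f=0$ elsewhere. It remains to show that a map $f$ for $G$ yields a map $f'$ for $G*v$ with the same left sides.

Put $g(u)=\sum_{z\in N_G(u)}f(z)$. The left side of \eqref{eq:cut} equals $\sum_{u\in X}f(u)\wedge g(u)$, because the edges inside $X$ cancel. Let $f'(v)=f(v)+g(v)$, let $f'=f$ elsewhere, and define $g'$ from $f'$ and $G*v$. Then $g'(u)=g(u)+f(u)$ for $u\in N_G(v)$, and $g'(u)=g(u)$ for all other $u$. Hence $f'(u)\wedge g'(u)=f(u)\wedge g(u)$ for every $u$.
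\end{proof}

In the rest of this section, $G=\Pi_u[T]$ has a vertex-minor identified with $\Pi_w[B_{d,n}]$. We write $X_r$ for the sets of Section~\ref{sec:main} in $G$, and $Y_s$ for those in the vertex-minor. Lemma~\ref{lem:split}, applied to $\mathcal P_r$, gives the following.
\begin{itemize}
\item[$(*)$] If $s,r$ are not leaves and $Y_s\subseteq X_r$, then for all but at most four children $s'$ of $s$, there is a child $r'$ of $r$ with $Y_{s'}\subseteq X_{r'}$.
\end{itemize}

\subsection{The obstructions are incomparable}

\begin{proposition}\label{prop:incomparable}
Let $d\ge2$, $n=4d+8$, and $u,w\in\{0,1\}^{d-1}$. If $nQ_{w,n}$ is isomorphic to a vertex-minor of $G=\Pi_u[T]$ for some $d$-tree $T$, then $w\in\{u,\bar u\}$.
\end{proposition}
\begin{proof}
We first align the two trees. Suppose that $Y_s\subseteq X_r$, where $s$ and $r$ have the same depth $j<d$. We claim that no child $r'$ of $r$ has $Y_{s'}\subseteq X_{r'}$ for five children $s'$ of $s$. This is clear if $r'$ is a leaf. Otherwise, by Lemma~\ref{lem:split}, one of the five sets would lie in $X_{r''}$ for a child $r''$ of $r'$. Repeated use of $(*)$ would then put a set $Y_{s^*}$ with $s^*$ of depth $d-1$ inside a set $X_{r^*}$ with $r^*$ of depth $d$. This is impossible, since $\abs{Y_{s^*}}>2=\abs{X_{r^*}}$.

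So by $(*)$, at least $(n-4)/4=d+1$ children $r'$ of $r$ have some $Y_{s'}\subseteq X_{r'}$. The ancestors of $s$ carry at most $d-1$ vertices of $\Pi_w[B_{d,n}]$. Choose two of these children $r'$ for which $X_{r'}$ contains none of those vertices, and a corresponding $s'$ for each.

Starting with the roots and repeating this choice, we obtain a copy $S$ of $B_{d,2}$ in both trees, and we identify the two copies. Let $H=\Pi_w[S]$, which is a vertex-minor of $G$, and from now on let $Y_s$ refer to $H$. By construction,
\[
X_s\cap V(H)=Y_s\qquad\text{for all }s\in V(S).
\]
Take $e,f$ from Lemma~\ref{lem:cut}. For a non-root node $s$ of $S$, let $W_s$ be the span of the vectors $f(v)$ for the neighbors $v\notin X_s$ of $X_s$ in $G$. Let $W'_s$ be the span of the vectors $e(v)$ for the neighbors $v\notin Y_s$ of $Y_s$ in $H$. Neither space changes when $s$ is replaced by its sibling $\tilde s$. We prove that $W_s=W'_s$, by induction from the leaves.

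If $s$ is a leaf, then $X_s=Y_s=\{a,b\}$ for some $a,b$. For $X=\{a\}$ and for $X=\{b\}$, each side of \eqref{eq:cut} is a wedge of two vectors, and the right side is non-zero. Adding the corresponding planes gives
\[
\spn{f(a),f(b)}+W_s=\spn{e(a),e(b)}\oplus W'_s.
\]
Thus $\dim W_s\ge\dim W'_s$. Intersecting the right side with its analogue for $\tilde s$ gives $W_s\subseteq W'_s$. So the spaces are equal.

Now let $s$ have depth $j$ with $1\le j<d$, and let $x_s$ and $y_s$ be the vertices of $G$ and $H$ at $s$. Let $\alpha_s$ be the value of $f$ on the vertex at the deepest ancestor of $s$ of depth $i<j$ with $u_i=u_j$. Define $\beta_s$ in the same way with $u_i\ne u_j$. If the required ancestor does not exist, the vector is $0$. Define $\alpha'_s,\beta'_s$ likewise from $e$, $H$, and $w$. These four vectors are the same for $s$ and $\tilde s$, and
\[
W_s=\spn{\alpha_s,\beta_s},\qquad W'_s=\spn{\alpha'_s,\beta'_s}.
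\]
The induction hypothesis for a child of $s$ says that $\spn{f(x_s),\beta_s}=\spn{e(y_s),\beta'_s}$. Intersecting with the analogue for $\tilde s$ gives $\beta_s\in\spn{\beta'_s}$. Comparing dimensions, we deduce that
\begin{equation}\label{eq:beta}
\beta_s=\beta'_s\qquad\text{and}\qquad f(x_s)\in e(y_s)+\spn{\beta'_s}.
\end{equation}
In the exterior square of $\mathbb F_2^{V(H)}/\spn{\beta'_s}$, equation \eqref{eq:cut} for $X=X_s$ becomes $e(y_s)\wedge\alpha_s=e(y_s)\wedge\alpha'_s$. Hence $\alpha_s+\alpha'_s\in\spn{e(y_s),\beta'_s}$. Using $\tilde s$ once more, we get $\alpha_s+\alpha'_s\in\spn{\beta'_s}$. So $W_s=W'_s$, and the induction is complete.

Finally, let $s$ have depth $j$ with $2\le j<d$, and let $r$ be its parent. By \eqref{eq:beta}, the $y_r$-coordinate of $f(x_r)$ is $1$, while the $y_r$-coordinate of $f(x_{r'})$ is $0$ for each non-root proper ancestor $r'$ of $r$. Thus the $y_r$-coordinate of $\beta_s$ is $1$ if and only if $u_{j-1}\ne u_j$. The $y_r$-coordinate of $\beta'_s$ is $1$ if and only if $w_{j-1}\ne w_j$. As $\beta_s=\beta'_s$, the words $u$ and $w$ change letters at the same positions.
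\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
By Theorem~\ref{thm:main}, an ideal has unbounded depth-$d$ rank-brittleness exactly when it contains one of the $2^{d-2}+1$ listed ideals. So it suffices to show that these are pairwise incomparable. For two ideals given by words, this is Proposition~\ref{prop:incomparable}. An ideal given by a word has bounded rank-depth by \eqref{eq:shallow}, so it omits a path. It also contains $T_{2,3}$, which is not a vertex-minor of any path~\cite[Section~5]{KO}.
\end{proof}

\subsection{The quadratic bound is tight}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}(2)]
Let $q=\lfloor n/6\rfloor\ge2$. Let $T$ be the $(d+1)$-tree in which nodes of depth at most $d-2$ have $q^2$ children, and nodes of depth $d-1$ or $d$ have $q$ children. Let $G=\Pi_u[T]$, where $u$ consists of $d$ zeros. Then $G$ is a forest. As $T$ is $(d,q^2)$-wide, Lemma~\ref{lem:lower} gives $\rbrit_d(G)\ge q^2/2$. By \eqref{eq:shallow} and Theorem~\ref{thm:DKO}, $G$ has no $P_t$ vertex-minor, for some $t$ depending only on $d$.

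Suppose that $G$ has a vertex-minor isomorphic to $nQ_{w,n}$ for some $w\in\{0,1\}^{d-1}$. Using $(*)$ repeatedly, we find a node $r$ of depth $d-1$ and a vertex-minor $H\cong T_{2,n}$ of $G$ with $V(H)\subseteq X_r$. Let $y$ be the center of $H$, and call the $n$ components of $H-y$ its \emph{legs}. Let $z$ be the vertex of $G$ at $r$, and let $z_1,\dots,z_q$ be the vertices at its children $r_1,\dots,r_q$.

Call a leg \emph{good} if its vertex set is $X_s$ for a leaf $s$ of $T$. The partition of $V(G)$ into the $q^2$ sets $X_s$, for leaves $s$ below $r$, and the set of all remaining vertices has width at most $q$. By Lemma~\ref{lem:split}, at most $2q$ legs meet two parts. At most $(q+1)/2$ legs lie in $\{z,z_1,\dots,z_q\}$. All other legs are good.

Take $e,f$ from Lemma~\ref{lem:cut}. For a good leg $X_s\subseteq X_{r_i}$, equation \eqref{eq:cut} reads $f(a)\wedge f(z_i)=e(b)\wedge e(y)$ for some $a,b\in X_s$. So $f(z_i)$ is a non-zero vector of $\spn{e(b),e(y)}$. If $X_{r_i}$ contains two good legs, it follows that $f(z_i)=e(y)$.

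For every such $i$, the left side of \eqref{eq:cut} for $X=X_{r_i}$ is $e(y)\wedge f(z)$. The wedges $e(v)\wedge e(v')$ for distinct edges $vv'$ of $H$ are linearly independent. So the corresponding sets $X_{r_i}\cap V(H)$, which are disjoint and non-empty, all have the same edge cut in $H$. Since $H$ is connected, there are at most two such $i$. Hence there are at most $2q+(q-2)$ good legs, and
\[
n\le2q+\frac{q+1}2+3q-2<6q,
\]
a contradiction.
\end{proof}

\end{document}
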